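\documentclass[12pt, letterpaper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F_2}
\newcommand{\T}{\mathbf T}
\newcommand{\Cech}{\check{\mathrm C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{\v Cech complexes of spheres\\ of infinite homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams, Jauhari and Mallick conjectured that the nerve of all balls of a fixed radius in a round sphere has the homotopy type of a finite CW complex. We disprove this for every sphere of dimension at least 11: for certain radii the nerve has non-zero homology in infinitely many degrees.
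\end{abstract}

\maketitle

\section{Introduction}
Let $S^n$ be the unit sphere in $\R^{n+1}$, with the angle $\angle(x,y)$ as distance, and let $r>0$.
The {\it \v Cech complex} $\Cech(S^n;r)$ is the nerve of the family of all open balls of radius $r$ in $S^n$.
Thus its simplexes are the non-empty finite subsets of $S^n$ which lie in some open ball of radius $r$.
Homology and cohomology are always taken with coefficients in $\F$, and we call $b(Y)=\sum_k\dim H_k(Y)$ the {\it total Betti number} of a space $Y$.
For $r\le\pi/2$ the nerve theorem gives $\Cech(S^n;r)\simeq S^n$.
For larger $r$ that theorem does not apply, and the complex, which is also the neighborhood complex of a Borsuk graph (see \cite{AJM}), takes new homotopy types.
Adamaszek and Adams determined them for the circle (Theorem 9.8, \cite{AA}).

\begin{thm}
If $\pi k/(k+1)<r\le\pi(k+1)/(k+2)$ for an integer $k\ge0$, then $\Cech(S^1;r)\simeq S^{2k+1}$.
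\end{thm}

So this complex of infinite dimension has a finite model at each radius, and the radii at which the model changes form an increasing sequence.
Does the same hold for other spheres?
Adams, Jauhari and Mallick conjectured that $\Cech(S^n;r)$ is homotopy equivalent to a finite CW complex for all $n$ and $r$, and they asked for bounds on its homological dimension (section 8, \cite{AJM}).
The parallel conjecture for Vietoris--Rips complexes is Conjecture 7.3, \cite{ABV}.
It is known that the connectivity of $\Cech(S^n;r)$ is bounded on both sides by covering numbers, so that the homotopy type changes infinitely often as $r\to\pi$ \cite{AJM}.
It is also known that for $s<s'$ the inclusion $\Cech(S^n;s)\to\Cech(S^n;s')$ has finite rank on homology \cite{CSO}.
We show that the conjecture of \cite{AJM} is false and that the homological dimension can be infinite.

\begin{thm}\label{main}
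Let $n\ge11$. There exist numbers $r<\pi$, arbitrarily close to $\pi$, with the following properties.\par\noindent
{\rm(1)} $H_k(\Cech(S^n;r))\not=0$ for infinitely many $k$. In particular, $\Cech(S^n;r)$ is not homotopy equivalent to any finite-dimensional CW complex.\par\noindent
{\rm(2)} There is a constant $c$ such that for all $s\not=r$ near $r$,
$$
b(\Cech(S^n;s))\ge\frac13\log_2\frac1{|s-r|}-c.
$$
\end{thm}

The failure of finiteness cannot be seen in a single degree, since we always have
\begin{equation}\label{degreewise}
\dim H_k(\Cech(S^n;r))<\infty.
\end{equation}
For Vietoris--Rips complexes of analytic Riemannian manifolds the corresponding fact is due to M\'emoli and Wang \cite{MW}.
We need \eqref{degreewise} later, and we prove it here.
The probability measures on $S^n$ with at most $k+2$ atoms form a compact space in the weak topology.
The moments of degree at most $2k+3$ separate such measures, and hence imbed this space as a semialgebraic set.
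For $s<r$ let $M_s$ consist of those measures whose support lies in a closed ball of radius $s$, and let $K_s$ be the simplicial complex formed by their supports.
The sets $M_s$ form a semialgebraic family with parameter $\cos s$.
By Hardt's triviality theorem \cite{H} they have finitely many topological types, so $\dim H_k(M_s)\le B$ for some $B$ independent of $s$.
Cover $S^n$ by finitely many balls of radius less than $r-s$, with centers $x_i$, and let $\{\phi_i\}$ be a subordinate partition of unity.
Then $\mu\mapsto\sum_i(\int\phi_i\,d\mu)x_i$ is a continuous map from $M_s$ to a finite subcomplex of $\Cech(S^n;r)$.
Its composite with the natural map $K_s\to M_s$ is linearly homotopic to the inclusion.
Hence the image of $H_k(K_s)$ in $H_k(\Cech(S^n;r))$ has dimension at most $B$.
The $K_s$ increase to the $(k+1)$-skeleton of $\Cech(S^n;r)$, and \eqref{degreewise} follows.

For $s<s'$, the same formula applied to all of $\Cech(S^n;s)$ factors the inclusion into $\Cech(S^n;s')$, up to homotopy, through a finite complex.
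If all these inclusions are homotopy equivalences on an open interval of radii, then $b$ is therefore finite and constant there.
By (2), no such interval has $r$ as an end.
Thus, in contrast with theorem 1.1, the changes accumulate at $r$ from above as well as from below, and the radii at which they occur are not well ordered.

Our method does not reach the dimensions $2\le n\le10$.
It also leaves open Conjecture 8.2, \cite{AJM}, that the homotopy type changes only countably many times.

\section{Homotopy fixed points}
If a finite 2-group $G$ acts on a finite complex $Y$, then $b(Y^G)\le b(Y)$ by Smith theory.
This is false in infinite dimensions: the suspension of the antipodal action on $S^\infty$ is an action on a contractible space with two fixed points.
We need a substitute for spaces which map equivariantly to finite complexes.

In this section a {\it space} is a simplicial set, and it is {\it finite} if it has finitely many non-degenerate simplexes.
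For a Kan complex $P$ with an action of $G$ we set $P^{hG}=\map_G(EG,P)$.
If $G$ has index two in $G'$, we may use $EG'$ for $EG$.
Then $Z=G'/G\cong\Z/2$ acts on $P^{hG}$, and $(P^{hG})^{hZ}\simeq P^{hG'}$.
We write $H^*_Z$ for the cohomology of the Borel construction, which is a module over $H^*BZ=\F[w]$.
For a $Z$-space $P$, evaluation gives a natural map
$$
\mathrm{ev}^*:H^*_ZP\longrightarrow\F[w]\otimes H^*(P^{hZ}).
$$
A Kan complex is called {\it 2-finite} if it has finitely many components and each of them has only finitely many non-trivial homotopy groups, all finite 2-groups.
Lannes' functor $\Fix$ is the left adjoint of the functor $\F[w]\otimes-$ from unstable modules over the Steenrod algebra to unstable modules with a compatible action of $\F[w]$.
Being a left adjoint, it commutes with direct limits.
We use the following known results.

\begin{thm}\label{known}
{\rm(1)} If $Z$ acts on a 2-finite space $P$, then $P^{hZ}$ is 2-finite and the adjoint $\Fix H^*_ZP\to H^*(P^{hZ})$ of $\mathrm{ev}^*$ is an isomorphism.\par\noindent
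{\rm(2)} Let $M$ be an unstable module with a compatible action of $\F[w]$, finitely generated over $\F[w]$. Then the unit $M\to\F[w]\otimes\Fix M$ becomes an isomorphism when $w$ is inverted.
\end{thm}

Statement (1) is Lannes' isomorphism $TH^*X\cong H^*\map(BZ,X)$ for 2-finite $X$ (\cite{L}; see also \cite{DS} and \cite{M}), applied to the Borel construction of $P$ and restricted to the maps which lie over the identity of $BZ$ (chapter 4, \cite{L}).
Statement (2) is the algebraic localization theorem of \cite{DW1} and \cite{LZ}.

If $P=\{P_i\}$ is a tower of spaces, we define $H^*P$ and $H^*_ZP$ as direct limits, set $b(P)=\dim H^*P$, and take homotopy fixed points termwise.
Let $Y$ be a connected space with $b(Y)<\infty$.
The $i$-th Postnikov sections of the $i$-th stages of the Bousfield--Kan $\F$-tower of $Y$ form a tower $\widehat Y$ of 2-finite spaces.
It is functorial in $Y$, and the natural map $Y\to\widehat Y$ induces an isomorphism in cohomology (chapters I and III, \cite{BK}; see also \cite{DS}).

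The next theorem is the form of Smith theory which we apply.
The idea of following homotopy fixed points along a growing chain of finite $p$-groups comes from the work of Dwyer and Wilkerson \cite{DW2}.

\begin{thm}\label{smith}
Let $G_0\subset\cdots\subset G_m$ be finite 2-groups, each of index two in the next, and let $G_m$ act on a connected space $Y$.
Assume that for each $i<m$ there exist a $G_{i+1}$-map $f_i$ from $Y$ to a finite $G_{i+1}$-space $C_i$, and a $G_{i+1}$-invariant union $B_i$ of components of $C_i^{G_i}$, such that
$$
B_i\cap f_i(Y^{G_i})\not=\emptyset\quad\text{and}\quad B_i\cap C_i^{G_{i+1}}=\emptyset.
$$
Then $b(Y)\ge m$.
\end{thm}

\begin{proof}
First let $P$ be any tower of 2-finite $Z$-spaces with $b(P)<\infty$, and set $M=H^*_ZP$.
The Gysin sequence gives
$$
b(P)=\dim M/wM+\dim\ker(w:M\to M).
$$
So the graded module $M$ is finitely generated.
It is the sum of a free module and some cyclic torsion modules, and $b(P)$ is its rank plus twice the number of torsion summands.
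By theorem \ref{known}, $\Fix M=H^*(P^{hZ})$ and $\mathrm{ev}^*$ becomes an isomorphism when $w$ is inverted.
Hence the rank of $M$ is $b(P^{hZ})$, and the kernel of $\mathrm{ev}^*$ is torsion.
Consequently
\begin{equation}\label{ineq}
b(P^{hZ})\le b(P),\ \text{with strict inequality if $\mathrm{ev}^*$ is not injective.}
\end{equation}

Next let a finite 2-group $G'$ act on a finite connected space $C$. Then
\begin{equation}\label{sullivan}
H^*(\widehat C^{hG'})\longrightarrow H^*(C^{G'})\ \text{is an isomorphism.}
\end{equation}
This is a form of the generalized Sullivan conjecture, and we recall its proof by induction on the order of $G'$.
Let $G$ be a subgroup of index two.
By the induction hypothesis the $Z$-map $C^G\to\widehat C^{hG}$ induces an isomorphism on $H^*$, hence on $H^*_Z$.
Invert $w$.
By the preceding paragraph and the classical localization theorem for the finite $Z$-space $C^G$, this isomorphism becomes the map \eqref{sullivan} tensored with $\F[w,w^{-1}]$.
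So \eqref{sullivan} holds.

Now assume $b(Y)<\infty$.
Applying \eqref{ineq} along a composition series, we get
$$
b(Y)\ge b(\widehat Y^{hG_0})\ge\cdots\ge b(\widehat Y^{hG_m})\ge0.
$$
It suffices to show $b(\widehat Y^{hG_i})>b(\widehat Y^{hG_{i+1}})$ for $i<m$.
We may replace $C_i$ by the component containing $f_i(Y)$.
Set $Z=G_{i+1}/G_i$.
The characteristic function of $B_i$ is an element of $H^0_Z(C_i^{G_i})$, and by \eqref{sullivan} it comes from some $e\in H^0_Z(\widehat C_i^{hG_i})$.
Since $B_i$ misses $C_i^{G_{i+1}}$, \eqref{sullivan} gives $\mathrm{ev}^*e=0$, and hence $\mathrm{ev}^*f_i^*e=0$.
On the other hand $f_i^*e\not=0$, because its restriction to $Y^{G_i}$ is not zero.
So the inequality is strict by \eqref{ineq}.
\end{proof}

We will apply theorem \ref{smith} to groups of the form $\Z/N\times G$, $N=2,4,8,\dots$, which approximate a group $S^1\times G$ acting on $S^n$.
The number $r$ is the radius at which $S^1\times G$ first has an invariant configuration.
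A finite subgroup does slightly better when the worst angle in $S^1$ falls between two multiples of $2\pi/N$.
We arrange that this angle varies along a direction in which the radius grows very slowly.
Then the invariant configurations of $\Z/N\times G$ split into several families, and the outer ones disappear when $N$ is doubled.
Two points need care.
The slow growth requires three distances to be almost in a prescribed ratio, which we obtain from conditions (iv) and (v) below.
Moreover, no simplex may join different families, and for this we need (vi).

\section{Proof of theorem \ref{main}}
{\it Reduction to a statement on orbits.}
Let $N$ run through the powers of 2, $N\ge2$, and set $h=2\pi/N$.
We will construct a number $r$ and finite 2-groups $G_N$, with $G_N$ of index two in $G_{2N}$, together with compatible orthogonal actions on $\R^{n+1}$ and compatible surjective homomorphisms $\chi:G_N\to\{\pm1\}$.
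We call $g$ {\it even} or {\it odd} according as $\chi(g)=1$ or $-1$.
For non-zero vectors $x$ and $x'$ we write
$$
x\sim_{N,s}x'\quad\text{if}\quad\angle(x,gx')<s\ \text{for all odd}\ g\in G_N.
$$
Set $s_\pm=r\pm2h^3$.
For each large $N$ we will find a $G_{2N}$-invariant set $W\subset S^n$ which satisfies the following three conditions.\par\smallskip\noindent
(i) There is $x\in W$ with $x\sim_{N,s_-}x$.\par\noindent
(ii) There is no $x\in W$ with $x\sim_{2N,s_+}x$.\par\noindent
(iii) If $x\sim_{N,s_+}x$, $x'\sim_{N,s_+}x'$ and $x\sim_{N,s_+}x'$ for $x,x'\in S^n$, then both or neither of $x$ and $x'$ lie in $W$.\par\smallskip

Let us see that this proves the theorem.
Let $Y(s)$ be the set of pairs $(\sigma,\tau)$ of non-empty finite subsets of $S^n$ such that $\angle(x,y)<s$ for all $x\in\sigma$ and $y\in\tau$.
We order it by inclusion and identify it with its nerve.
This is a Hom complex in the sense of Lov\'asz, and as in \cite{BaK} it is homotopy equivalent to $\Cech(S^n;s)$.
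Indeed, for a simplex $\sigma$ of $\Cech(S^n;s)$, the pairs $(\sigma',\tau)$ with $\sigma'\supset\sigma$ deform onto the pairs $(\sigma,\tau)$, which form a non-empty directed set.
So Quillen's fiber lemma \cite{Q} applies to the projection $(\sigma,\tau)\mapsto\sigma$.
In particular $Y(s)$ is connected.
Let $g\in G_N$ send $(\sigma,\tau)$ to $(g\sigma,g\tau)$ if $g$ is even, and to $(g\tau,g\sigma)$ if $g$ is odd.

Let $N$ be large and $|s-r|<h^3$.
Choose a finite $G_{2N}$-invariant set $F\subset S^n$ such that the open balls of radius $h^3/2$ centered in $F$ cover $S^n$.
Let $C\subset Y(s_+)$ consist of the pairs of subsets of $F$.
Let $\sigma_F$ denote the set of points of $F$ at distance less than $h^3/2$ from $\sigma$.
For $(\sigma,\tau)\in Y(s)$ we have $(\sigma\cup\sigma_F,\tau\cup\tau_F)\in Y(s_+)$.
Hence $f(\sigma,\tau)=(\sigma_F,\tau_F)$ defines an order preserving $G_{2N}$-map $f:Y(s)\to C$.

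If $(\sigma,\tau)\in Y(s_+)$ is fixed by $G_N$, then $\tau=g\sigma$ for each odd $g$, so $x\sim_{N,s_+}x'$ for all $x,x'\in\sigma$.
By (iii), $\sigma\cup\tau$ is either contained in $W$ or disjoint from it.
Therefore the pairs in $C^{G_N}$ which are contained in $W$ span a $G_{2N}$-invariant union $B$ of components of $C^{G_N}$.
By (ii), $B$ misses $C^{G_{2N}}$.
Take $x$ as in (i), and let $\sigma$ and $\tau$ be its images under the even and the odd elements of $G_N$, respectively.
Then $(\sigma,\tau)\in Y(s)^{G_N}$.
The fixed pair $(\sigma\cup\sigma_F,\tau\cup\tau_F)$ meets $W$, and hence $f(\sigma,\tau)\in B$.

By theorem \ref{smith}, $b(\Cech(S^n;s))$ is thus at least the number of large powers $N$ of 2 with $(2\pi/N)^3>|s-r|$.
This gives (2).
For $s=r$ it gives $b(\Cech(S^n;r))=\infty$, and (1) follows from \eqref{degreewise}.
It remains to construct $r$, $G_N$ and $W$.

\medskip
{\it Choice of three numbers.}
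Consider triples $(a,c_2,c_3)$ such that
$$
c_2,c_3>2a>0\quad\text{and}\quad3a<c_0<(3+10^{-4})a,\quad\text{where}\ c_0=(c_2^2+c_3^2)^{1/2}.
$$
Set $c_1=0$ and
$$
D_j=a+c_0-(a^2+c_j^2)^{1/2}\quad(j=1,2,3),\qquad D_0=0.
$$
Let $\Omega\subset\R^3$ be the set of all $D=(D_1,D_2,D_3)$ so obtained.
The triple is determined by $D$.
Indeed $c_0=D_1$ and $c_j^2=(D_1-D_j)^2+2a(D_1-D_j)$ for $j=2,3$, and the sum of these two equations determines $a$.
By invariance of domain $\Omega$ is an open cone.
If $a=1$ we set
$$
\beta=c_0-3,\qquad T=\gamma_0=4+\beta,\qquad\gamma_j=(1+c_j^2)^{1/2}\quad(j=1,2,3).
$$
Then $D_j=T-\gamma_j$ for $j=0,\dots,3$.
Since $c_j^2<c_0^2-4$ for $j=2,3$, we have
\begin{equation}\label{bounds}
0<\beta<10^{-4},\qquad D_1=3+\beta,\qquad1.55<D_j<T<5\quad(j=1,2,3).
\end{equation}

\medskip
{\it An abelian group.}
Let $\sigma_1,\sigma_2,\sigma_3$ from now on denote the Pauli matrices.
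They are anticommuting Hermitian involutions of $\C^2$ with $\sigma_1\sigma_2=i\sigma_3$.
Set $q_0=1$ and $q_j=i\sigma_j$.
Then $Q=\{\pm q_j\}$ is the quaternion group, and we denote by $j$ the class of $q_j$ in $K=Q/\{\pm1\}$.
Let $\T$ be the group of diagonal unitary matrices acting on $\C^3$.
Given a finite subgroup $A$ of $\T$ and a surjective homomorphism $(\kappa,\chi):A\to K\times\{\pm1\}$, set
$$
\delta_j(u,u')=\min\{\tfrac12|u+\alpha u'|^2:\alpha\in A,\ \kappa(\alpha)=j,\ \chi(\alpha)=-1\}
$$
for $u,u'\in\C^3$.
Set also $\lambda_0=3$ and $\lambda_1=\lambda_2=\lambda_3=2$.
We claim that there exist a 2-group $A$ with such a homomorphism, a vector $u_0\in\C^3$, a number $d>0$ and a point $D\in\Omega$, with $|u_0|^2/d$ as large as we wish, which satisfy the following conditions.\par\smallskip\noindent
(iv) $\delta_j(u_0,u_0)=d-D_j$ for $j=0,\dots,3$.\par\noindent
(v) If $\delta_0(u,u)\ge d$, then $E=|u|^2-|u_0|^2$ is non-negative, $\dist(u,\T u_0)$ is at most a constant times $E$, and $\delta_j(u,u)\le d-D_j+E/10$ for $j=1,2,3$.\par\noindent
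(vi) $\sum_{j=0}^3\lambda_j\delta_j(u_0,fu_0)\le\sum_{j=0}^3\lambda_j(d-D_j)$ for all $f\in\T$.\par\smallskip

We take for $A$ a fine lattice in $\T$ which is almost rectangular.
Fix $\bar D\in\Omega$ with $\bar D_2=\bar D_3$, and set
$$
l_1=\bar D_2-\bar D_1/2,\qquad l_2=l_3=\bar D_1/2,\qquad d=l_1+l_2+l_3.
$$
Then $l_j>0$ by \eqref{bounds}, and $d-l_j=\bar D_j$.
Set $p=(l_2/2l_1)^{1/2}$ and choose $p'>1$ so that $2pp'$ is a power of 2.
The vectors
$$
\bar e_1=(1,-1,0),\qquad\bar e_2=(p,p,p'),\qquad\bar e_3=(p,p,-p')
$$
are orthogonal for the quadratic form
$$
\bar F(\xi)=\sum_{k=1}^3\bar w_k\xi_k^2,\qquad\bar w=\Big(\frac{l_1}2,\frac{l_1}2,\frac{l_2}{2p'^2}\Big),
$$
and $\bar F(\bar e_j)=l_j$.

The group $SL_2(\Z[1/2])$ is dense in $SL_2(\R)$, since the latter is generated by elementary matrices.
So we can approximate $\bar e_2$ and $\bar e_3$ by vectors $e_2,e_3\in\Z[1/2]^3$, each with its first two coordinates equal, such that for $e_1=\bar e_1$ we have $\det(e_1,e_2,e_3)=-4pp'$.
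This number is a unit of $\Z[1/2]$.
Hence the lattice $\Lambda=\sum\Z e_j$ satisfies $2^m\Z^3\subset2\Lambda\subset2^{-m}\Z^3$ for all large $m$.
For such $m$ set
$$
\rho=2^{-m}\pi,\qquad\mathrm e(\xi)=\mathrm{diag}(e^{i\rho\xi_1},e^{i\rho\xi_2},e^{i\rho\xi_3}),\qquad A=\mathrm e(\Lambda).
$$
Then $A$ is a finite 2-group, $\ker\mathrm e\subset2\Lambda$ and $-1\in\mathrm e(2\Lambda)$.
We define $(\kappa,\chi)$ by sending $\mathrm e(e_j)$ to $(j,-1)$ for $j=1,2,3$.
Set $e_0=e_1+e_2+e_3$.
Then for $j=0,\dots,3$ and $\phi\in\R^3$,
\begin{equation}\label{delta}
\delta_j(u,\mathrm e(\phi)u)=\min_{\xi\in e_j+2\Lambda}F_w(\xi+\phi),
\end{equation}
where
$$
w_k=\frac{\rho^2|u_k|^2}2,\qquad F_w(\xi)=\sum_{k=1}^3w_k\frac{2(1-\cos\rho\xi_k)}{\rho^2}.
$$
Take a sequence of such choices with $e_j\to\bar e_j$ and $\rho\to0$.
We show that the claim holds for all its late terms.

Let $L_1(w)$, $L_2(w)$ and $L_3(w)$ be the values of $F_w$ at $e_2+e_3+e_1$, $e_2+e_3-e_1$ and $e_2-e_3+e_1$.
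These linear forms in $w$ converge to
$$
(2p\pm1)^2w_1+(2p\mp1)^2w_2\quad\text{and}\quad w_1+w_2+4p'^2w_3.
$$
The three limits are linearly independent, and $w_1+w_2+w_3$ is a combination of them with positive coefficients.
Define $w^0$ by the equations $L_i(w^0)=d$.
Then $w^0\to\bar w$.
Let $u_0$ be the corresponding vector with positive coordinates, so that $|u_0|^2\to\infty$.
Interchanging the first two coordinates changes the sign of $e_1$ and fixes $e_2$ and $e_3$.
Hence $L_1(w^0)=L_2(w^0)$ implies $w^0_1=w^0_2$, and then $F_{w^0}=d$ at all eight vectors $\pm e_1\pm e_2\pm e_3$.

The function $F_{w^0}$ converges to $\bar F$ in the $C^1$ topology on compact sets.
It is periodic under $\ker\mathrm e$, and on the cube $|\xi_k|\le\pi/\rho$ it is at least a fixed positive multiple of $|\xi|^2$.
So for late terms its minimum on $e_j+2\Lambda$ is attained at one of the lattice vectors which minimize in the limit.
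These are $\pm e_j$ for $j\not=0$, and the above eight vectors for $j=0$.
Thus (iv) holds with $D_j=d-F_{w^0}(e_j)$, and $D\in\Omega$ because $D\to\bar D$.

If $\delta_0(u,u)\ge d$, then $L_i(w-w^0)\ge0$ for $i=1,2,3$.
Hence, with a constant $c$ independent of the term of the sequence,
$$
|w-w^0|\le c\sum_k(w_k-w_k^0)=c\rho^2E/2.
$$
This gives the first two assertions of (v), since no coordinate of $u_0$ vanishes.
It gives the third because $\delta_j(u,u)\le F_w(e_j)$ and $\rho\to0$.

To prove (vi), write $f=\mathrm e(\phi)$.
By \eqref{delta} we may reduce $\phi$ modulo $2\Lambda$, and so assume $\phi=-\sum_{j=1}^3\phi_j\varepsilon_je_j$ with $0\le\phi_j\le1$ and $\varepsilon_j=\pm1$.
The left side of (vi) is at most
$$
S(\phi)=3F_{w^0}\Big(\phi+\sum_{j=1}^3\varepsilon_je_j\Big)+2\sum_{j=1}^3F_{w^0}(\phi+\varepsilon_je_j),
$$
and the right side is $S(0)$.
For fixed signs, $S$ converges in the $C^1$ topology, as a function of $(\phi_1,\phi_2,\phi_3)\in[0,1]^3$, to
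$$
\bar S=\sum_{j=1}^3l_j\big(5(1-\phi_j)^2+4\phi_j^2\big)\le\bar S(0)-\sum_{j=1}^3l_j\phi_j.
$$
Hence $S(\phi)\le S(0)$ for late terms, and the claim is proved.

Conditions (iv), (v) and (vi) are preserved when $u_0$ is multiplied by a positive number and $d$ and $D$ by its square.
So we assume that $D$ comes from a triple with $a=1$, and we use the notation $c_j,\beta,T,\gamma_j$ for this $D$.
All these data are now fixed.
The constants in the symbols $O(\cdot)$ below may depend on them, but not on $N$ or on the points considered.

\medskip
{\it The groups $G_N$ and the radius.}
Write points of $\R^{n+1}$ as
$$
x=(z,u,y),\qquad z=(\zeta,v)\in\C^2\times\C,\quad u\in\C^3,\quad y\in\R^{n-11}.
$$
Let $G_N$ be the group of all $(e^{i\theta},q,\alpha,\varepsilon)$ with $\theta\in h\Z$, $q\in Q$, $\alpha\in A$ and $\varepsilon=\pm1$ such that the class of $q$ is $\kappa(\alpha)$.
Such an element has parity $\chi(\alpha)$ and acts by
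$$
(\zeta,v,u,y)\longmapsto(e^{i\theta}q\zeta,\ e^{i\theta}v,\ \alpha u,\ \varepsilon y).
$$
Define $r<\pi$ by
$$
(T+|u_0|^2)(1+\cos r)=d.
$$
It is as close to $\pi$ as we wish.

For $j=0,\dots,3$ set
\begin{align*}
m_j(z,z')&=\max_\pm|\bar vv'\pm\zeta^*q_j\zeta'|,\\
m_j^N(z,z')&=\max_{\pm,\ \theta\in(2\pi/N)\Z}\re\,e^{i\theta}(\bar vv'\pm\zeta^*q_j\zeta').
\end{align*}
Then $m_j\cos(h/2)\le m_j^N\le m_j$.
Since $N$ is even, the minimum of $\frac12|x+gx'|^2$ over the odd $g\in G_N$ of class $j$ is
$$
\Delta_j^N(x,x')=\tfrac12(|z|^2+|z'|^2)-m_j^N(z,z')+\delta_j(u,u')+\tfrac12\min_\pm|y\pm y'|^2.
$$
If $|x|=|x'|$, then $\frac12|x+gx'|^2=|x|^2(1+\cos\angle(x,gx'))$.
So when $x$ and $x'$ are normalized by $|x|^2=|x'|^2=d/(1+\cos s)$, the relation $x\sim_{N,s}x'$ means that $\Delta_j^N(x,x')>d$ for $j=0,\dots,3$.

To a vector $z$ we attach, for $j=1,2,3$, the numbers
$$
a=|v|^2,\qquad b_j=\zeta^*\sigma_j\zeta,\qquad a+ib_j=\mu_je^{i\theta_j},
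$$
where $\mu_j\ge0$, $|\theta_j|\le\pi/2$, and $\theta_j=0$ if $\mu_j=0$.
The Hopf map $\zeta\mapsto(b_1,b_2,b_3)$ is onto $\R^3$ and satisfies $\sum b_j^2=|\zeta|^4$.
Outside of 0 it is a submersion whose fibers are the orbits of the unit scalars.
We have
$$
m_0^N(z,z)=|z|^2,\qquad m_j^N(z,z)=\mu_j\cos\dist(\theta_j,(2\pi/N)\Z)\quad(j\not=0).
$$
Expanding both sides shows that the equation $\sum b_j^2=(T-a)^2$ is equivalent to
\begin{equation}\label{key}
(1+\beta)(\mu_1^2-\gamma_1^2)+(\mu_2^2-\gamma_2^2)+(\mu_3^2-\gamma_3^2)=\beta b_1^2+T(a-1)^2.
\end{equation}
In particular \eqref{key} holds whenever $|z|^2=T$.

Define numbers $\epsilon_2^0$, $\epsilon_3^0$ and $\nu$, depending on $N$, by
$$
\epsilon_j^0=\dist(\arctan c_j,h\Z),\qquad\nu h^2=(\gamma_2\epsilon_2^0)^2+(\gamma_3\epsilon_3^0)^2.
$$
Then $0\le\nu\le(2+c_0^2)/4<2.76$.
Let $k$ be the least positive integer with $\beta k^2\ge\nu+1/10$.
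It is bounded independently of $N$.
Since $\sqrt\beta<0.01$ and $(\nu+1/10)^{1/2}<1.7$, we have
\begin{equation}\label{k}
\beta(k-\tfrac1{10})^2>\nu+\tfrac1{11},\qquad\beta(k+\tfrac12)^2<\nu+\tfrac16.
\end{equation}
The number $|\theta_1|$ is unchanged by positive scalars and by all the groups $G_N$.
We set
$$
W=\{x\in S^n:|\theta_1|>kh\}.
$$

\medskip
{\it Proof of} (i).
Prescribe $a$ and $b_1$ by $\theta_1=(k+\frac12)h$ and $\mu_1^2=1+h^2/5$.
Then $a=1+O(h^2)$ and $b_1=\theta_1+O(h^3)$.
For $j=2,3$ set
$$
\mu_j^2=\gamma_j^2\big(1+(\epsilon_j^0)^2\big)-P,\qquad b_j=(\mu_j^2-a^2)^{1/2},
$$
where the number $P$ is chosen so that \eqref{key} holds.
This means
$$
2P=\big(\tfrac15(1+\beta)+\nu-\beta(k+\tfrac12)^2\big)h^2+O(h^4).
$$
So $P=O(h^2)$, and $P\ge h^2/70$ for large $N$ by \eqref{k}.
By \eqref{key} these $a$ and $b_j$ belong to a vector $z$ with $|z|^2=T$.
For $j=2,3$ we have $\theta_j=\arctan c_j+O(h^2)$.
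Therefore
\begin{align*}
m_1^N(z,z)^2&=(1+h^2/5)\cos^2(h/2)=\gamma_1^2-h^2/20+O(h^4),\\
m_j^N(z,z)^2&=\gamma_j^2-P+O(h^3)\quad(j=2,3).
\end{align*}
Hence there is $c>0$, independent of large $N$, with $T-m_j^N(z,z)\ge(1+ch^2)D_j$ for $j=1,2,3$.
Set $x=((1+ch^2)^{-1/2}z,u_0,0)$.
By (iv), $\Delta_j^N(x,x)\ge d$ for $j=0,\dots,3$.
Moreover $|x|^2\le T+|u_0|^2-ch^2$ for large $N$.
It follows that $\angle(x,gx)\le r-c'h^2$ for all odd $g\in G_N$, with a constant $c'>0$.
For large $N$ this is less than $s_-$, and $x/|x|\in W$.
Thus (i) holds.

\medskip
{\it Proof of} (ii).
Let $M$ be $N$ or $2N$, and let $x\sim_{M,s_+}x$.
Normalize $x$ by
$$
|x|^2=d/(1+\cos s_+)=T+|u_0|^2+\eta,
$$
where $0<\eta=O(h^3)$.
The inequality $\Delta_0^M(x,x)>d$ reads $\delta_0(u,u)>d$, so (v) applies.
Set $E'=E+|y|^2$.
Then $|z|^2=T+\eta-E'$, and hence $0\le E'<5$.
For $j=1,2,3$, (v) and \eqref{bounds} give
$$
|z|^2-m_j^M(z,z)\ge D_j-E/10\ge D_j(1-E'/15)>0.
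$$
So $z\not=0$, and we set $\hat z=\sqrt T\,z/|z|$.
As $T/|z|^2\ge1+(E'-\eta)/T$, we obtain
\begin{align*}
T-m_j^M(\hat z,\hat z)&\ge D_j(1-E'/15)\big(1+(E'-\eta)/T\big)\\
&\ge D_j(1+E'/15)-\eta.
\end{align*}
Let $a,b_j,\mu_j,\theta_j$ now be the numbers attached to $\hat z$, and set $\epsilon_j=\dist(\theta_j,(2\pi/M)\Z)$.
The last inequality implies
\begin{equation}\label{adm}
\mu_j\cos\epsilon_j\le\gamma_j-E'/10+\eta\quad(j=1,2,3).
\end{equation}
The right side of \eqref{key} is non-negative, so $\mu_j\ge\gamma_j$ for some $j$.
Then \eqref{adm} shows $E'=O(h^2)$, and by (v)
\begin{equation}\label{near1}
z=\hat z+O(h^2),\qquad\dist(u,\T u_0)=O(h^2),\qquad|y|^2=O(h^2).
\end{equation}
By \eqref{adm} we also have
\begin{equation}\label{mu}
\mu_j^2-\gamma_j^2\le\gamma_j^2\epsilon_j^2+O(h^3)\quad(j=1,2,3).
\end{equation}
Together with \eqref{key} this gives $b_1=O(h)$ and $\mu_j^2=\gamma_j^2+O(h^2)$ for each $j$.
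Since $a^2=\mu_1^2-b_1^2$, it follows that
\begin{equation}\label{near2}
\begin{gathered}
a=1+O(h^2),\qquad\theta_1=b_1+O(h^3)=O(h),\\
|b_j|=c_j+O(h^2)\quad(j=2,3).
\end{gathered}
\end{equation}
Hence $\epsilon_j\le\epsilon_j^0+O(h^2)$ for $j=2,3$, for both values of $M$.
Substituting \eqref{mu} into \eqref{key} once more, we get
$$
\beta\theta_1^2\le(1+\beta)\epsilon_1^2+\nu h^2+O(h^3).
$$
By \eqref{k}, and since $(1+\beta)/16<1/11$, we conclude for large $N$ that
\begin{equation}\label{gap}
|\theta_1|\ge(k-\tfrac1{10})h\quad\text{implies}\quad\epsilon_1>h/4.
\end{equation}
If $M=2N$, then always $\epsilon_1\le h/4$, so $|\theta_1|<kh$.
This proves (ii).

\medskip
{\it Proof of} (iii).
Let $x$ and $x'$ be as in (iii), normalized as above, and mark with primes the objects which belong to $x'$.
By \eqref{gap} with $M=N$, neither $|\theta_1|$ nor $|\theta_1'|$ lies within $h/10$ of $kh$.
So by \eqref{near2} it suffices to show
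\begin{equation}\label{goal}
|b_1|-|b_1'|=O(h^2).
\end{equation}
We may apply even elements of $G_N$ to $x$ and to $x'$ separately.
Every $q\in Q$ occurs in an even element, and $q_j$, $j\not=0$, changes the signs of the two numbers $b_i$ with $i\not=j$.
Thus we assume that $b_2,b_3,b_2'$ and $b_3'$ are positive.

By \eqref{near1} and commutativity of $\T$, there is $f\in\T$ with $\delta_j(u,u')=\delta_j(u_0,fu_0)+O(h^2)$ for all $j$.
Write $m_j$ for $m_j(\hat z,\hat z')$.
The inequalities $\Delta_j^N(x,x')>d$ give
$$
m_j\le T-d+\delta_j(u_0,fu_0)+O(h^2).
$$
Multiply them by $\lambda_j$ and add.
By (vi) we obtain $\sum\lambda_jm_j\le\sum\lambda_j\gamma_j+O(h^2)$.
Since $m_1\ge(aa')^{1/2}=\gamma_1+O(h^2)$, it follows that
\begin{equation}\label{sum}
3m_0+2m_2+2m_3\le3T+2\gamma_2+2\gamma_3+O(h^2).
\end{equation}

We compute the left side.
Fix $\zeta_0\in\C^2$ whose image under the Hopf map is $(0,c_2,c_3)$, so that $|\zeta_0|^2=c_0$.
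For real $t=O(h)$ the image of $\zeta_0+t\sigma_1\zeta_0$ is $(2c_0t,c_2,c_3)+O(h^2)$.
The numbers $m_j$ do not change when $\hat z$ or $\hat z'$ is multiplied by a unit scalar.
So by \eqref{near2} we may assume $\hat z=(\zeta,v)$ and $\hat z'=(\zeta',v')$ with
$$
\zeta=\zeta_0+t\sigma_1\zeta_0+O(h^2),\qquad\zeta'=\zeta_0+t'\sigma_1\zeta_0+O(h^2),
$$
where $t=b_1/2c_0$ and $t'=b_1'/2c_0$.
Set $\omega=t-t'=O(h)$.
Up to errors $O(h^2)$ we then have
$$
\zeta^*\zeta'=c_0,\qquad\zeta^*\sigma_2\zeta'=c_2+i\omega c_3,\qquad\zeta^*\sigma_3\zeta'=c_3-i\omega c_2,
$$
and $\bar vv'=\pm e^{i\psi}$ for some $\psi$ with $|\psi|\le\pi/2$.
Therefore
\begin{equation}\label{m}
\begin{aligned}
m_0^2&=1+c_0^2+2c_0\cos\psi+O(h^2),\\
m_2^2&=\gamma_2^2+2c_2|\sin(\psi-\omega c_3/c_2)|+O(h^2),\\
m_3^2&=\gamma_3^2+2c_3|\sin(\psi+\omega c_2/c_3)|+O(h^2).
\end{aligned}
\end{equation}
Consider on $[0,\pi/2]$ the concave function
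$$
\Phi(\psi)=3(1+c_0^2+2c_0\cos\psi)^{1/2}+2\sum_{j=2}^3(\gamma_j^2+2c_j\sin\psi)^{1/2}.
$$
Since $c_j>2$, we have $\gamma_j-c_j<1/4$ for $j=2,3$, and hence
$$
\Phi(\pi/2)-\Phi(0)>-3+2\sum_{j=2}^3(1+c_j-\gamma_j)>0.
$$
By concavity $\Phi(|\psi|)-\Phi(0)$ is at least a positive constant times $|\psi|$.
On the other hand, \eqref{sum} and \eqref{m} give $\Phi(|\psi|)\le\Phi(0)+O(h)$.
Thus $\psi=O(h)$, and so $m_0=T+O(h^2)$.
Using \eqref{sum} and \eqref{m} again, we find
$$
\psi-\omega c_3/c_2=O(h^2)\quad\text{and}\quad\psi+\omega c_2/c_3=O(h^2).
$$
Subtraction gives $\omega=O(h^2)$, and \eqref{goal} follows.
So (iii) holds, and theorem \ref{main} is proved. \qed

\end{document}
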